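\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{q}[theorem]{Question}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}\def\sB{\mathsf B}
\def\Cat{\mathsf{Cat}}\def\Corr{\mathsf{Corr}}\def\Fun{\mathsf{Fun}}
\def\Map{\mathsf{Map}}\def\Fact{\mathsf{Fact}}\def\Ar{\mathsf{Ar}}
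\def\id{\mathsf{id}}\def\op{\mathsf{op}}
\def\lr{{\triangleleft\triangleright}}

\begin{document}

\title{Lifting properties of exponentiable fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functors between $\infty$-categories that have the left lifting property with respect to all exponentiable fibrations, which solves a problem of Ayala and Francis. They form the weakly saturated class generated by the single functor $\{0<2\}\to[2]$. We solve the same problem for left-final fibrations, for right-initial fibrations, and for Conduch\'e functors between ordinary categories. For finite bounded posets the answer recovers the dismantlable lattices. We also characterize the functors along which lifts are unique, which are the epimorphisms of $\infty$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A notion of fibration usually comes with a class of anodyne maps, along which partial sections extend. For left fibrations these are the initial functors, and for right fibrations they are the final functors (\cite[\S5.3]{AF}). Exponentiable fibrations include both. Ayala and Francis proved that they are classified by the flagged $\infty$-category $\Corr$ of bimodules, and the first problem they pose (\cite[Problem 0.11]{AF}) asks for the corresponding anodyne class. This paper solves that problem.

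Let $\pi\colon\cE\to\cK$ be a functor, let $\sigma\colon[2]\to\cK$ be a factorization of a morphism, and let $f$ be a lift of that morphism to $\cE$. The lifts of the factorization form an $\infty$-category
\[
\Fact_\pi(\sigma,f):=\Fun_{/\cK}([2],\cE)\underset{\Fun_{/\cK}(\{0<2\},\cE)}\times\{f\}.
\]
The functor $\pi$ is an exponentiable fibration exactly when each $\Fact_\pi(\sigma,f)$ has contractible classifying space (\cite[Lemma 1.11]{AF}; see also \cite[\S B.3]{HA}). We say that $\pi$ \emph{lifts factorizations} if each $\Fact_\pi(\sigma,f)$ is merely nonempty. This is the right lifting property with respect to
\[
\delta\colon\{0<2\}\longrightarrow[2].
\]

The rest of the criterion is not a lifting property. For instance, two factorizations must be joined by a zigzag, but its length is not bounded. Experience with spaces suggests that these higher conditions should still force sections to extend along many more functors than nonemptiness does. We prove that they force no further extensions at all. The outcome is the following table.
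\[
\begin{array}{l|l}
\text{notion of fibration}&\text{generators of the left lifting class}\\ \hline
\text{exponentiable}&\delta\\
\text{left-final}&\delta,\quad\{0\}\to[1]\\
\text{right-initial}&\delta,\quad\{1\}\to[1]\\
\text{left-final and right-initial}&\delta,\quad\{0\}\to[1],\quad\{1\}\to[1]
\end{array}
\]

\subsection{Main results}
A functor $i$ has the \emph{left lifting property} with respect to $\pi$ if every square
\[
\xymatrix{\cA\ar[r]\ar[d]_i&\cE\ar[d]^\pi\\ \cB\ar[r]\ar@{-->}[ur]&\cK}
\]
has a nonempty space of fillers.

\begin{definition}
An \emph{elementary expansion} is a cobase change of $\delta$. It freely factors one morphism through one new object. An \emph{expansion} is a transfinite composite of elementary expansions. A functor is \emph{dismantlable} if it is a retract of an expansion.
\end{definition}

The proof of our first result occupies \S\ref{s.free}--\S\ref{s.card}. Its last assertion is proved in \S\ref{s.other}.

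\begin{theorem}[Main Theorem 1]\label{main}
The following conditions on a functor $i\colon\cA\to\cB$ between small $\infty$-categories are equivalent.
\begin{enumerate}
\item It has the left lifting property with respect to all exponentiable fibrations.
\item It has the left lifting property with respect to all functors that lift factorizations.
\item It is dismantlable.
\end{enumerate}
More generally, in each row of the table, the functors with the left lifting property form the weakly saturated class with the indicated generators.
\end{theorem}

The content is that (1) implies (3). As far as we know, this is new even for ordinary categories (Corollary~\ref{ordinary}).

The theorem shows that exponentiable fibrations are not the right class of any weak factorization system. Indeed, the projection $[1]\times[1]\to[2]$ given by addition lifts factorizations and is not exponentiable.

When finitely many objects are added, the answer can be checked by inspection.

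\begin{definition}
An object $x\in\cB$ is \emph{doubly irreducible} if there are morphisms $a\to x\to b$, with $a\not\simeq x\not\simeq b$, such that composition gives equivalences
\[
\cB(z,a)\simeq\cB(z,x),\qquad\cB(b,z)\simeq\cB(x,z),\qquad\{\id\}\amalg\cB(b,a)\simeq\cB(x,x)
\]
for all $z\not\simeq x$.
\end{definition}

\begin{theorem}[Main Theorem 2]\label{finite}
Let $\cA\subset\cB$ be an idempotent complete full $\infty$-subcategory that omits finitely many objects. The inclusion has the left lifting property with respect to all exponentiable fibrations if and only if $\cA$ is obtained from $\cB$ by successively deleting doubly irreducible objects.
\end{theorem}

This is proved in \S\ref{s.finite}. For example, the inclusion of the long diagonal of the cube $[1]^n$, for $n\geq1$, has this lifting property exactly when $n\leq2$.

Our last result concerns uniqueness of lifts. Every functor $\cZ\to\ast$ is exponentiable. So lifts along $i$ against exponentiable fibrations are unique, when they exist, precisely if $i$ is an \emph{epimorphism}: each $\Map(\cB,\cZ)\to\Map(\cA,\cZ)$ is a monomorphism of spaces. In particular, only equivalences have both existence and uniqueness of lifts.

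For a functor $f\colon\cC\to\cD$ and a morphism $g\colon x\to y$ in $\cD$, let
\[
\Phi(g):=\sB\bigl(\cC\times_\cD(\cD^{x/})_{/g}\bigr)
\]
be the classifying space of the $\infty$-category of factorizations of $g$ through $\cC$. Let $p=(x\xrightarrow{u}fc\xrightarrow{v}y)$ be such a factorization. Composition with $v$ and with $u$ gives pointed maps
\[
\bigl(\Phi(u),(u,\id)\bigr)\longrightarrow\bigl(\Phi(g),p\bigr)\longleftarrow\bigl(\Phi(v),(\id,v)\bigr).
\]
Write $G_-(p)$ and $G_+(p)$ for the images of the two fundamental groups in $\pi_1(\Phi(g),p)$. The following is proved in \S\ref{s.epi}.

\begin{theorem}[Main Theorem 3]\label{epi}
A functor $f\colon\cC\to\cD$ is an epimorphism of $\infty$-categories if and only if both of the following hold for each morphism $g$ in $\cD$.
\begin{enumerate}
\item The space $\Phi(g)$ is acyclic: it has the integral homology of a point.
\item Its fundamental group is normally generated by the commutator subgroups $[G_-(p),G_+(p)]$, as $p$ ranges over the factorizations of $g$ through $\cC$.
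\end{enumerate}
\end{theorem}

\subsection{Motivation and earlier work}
Exponentiable functors between ordinary categories were characterized by Giraud \cite{Gi} and Conduch\'e \cite{Co}. The $\infty$-categorical theory of \cite{HA} and \cite{AF} has since been extended to arbitrary functors \cite{He}, to algebraic patterns \cite{BLR}, and to higher categories \cite{GH}. The closest result we know on the lifting problem concerns the conservative case, in which factorizations lift uniquely. There one has an orthogonal factorization system for formal reasons; it is studied by Hackney and Kock \cite{HK}.

Theorem~\ref{main} is a nonabelian analogue of Baer's splitting problem. That problem asks which abelian groups $M$ satisfy $\mathrm{Ext}(M,T)=0$ for all torsion groups $T$. Like exponentiability, being torsion requires bounds to exist without making them uniform. Griffith \cite{Gr} proved that such an $M$ is free.

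Our method exploits the lack of uniformity. We build exponentiable fibrations by attaching cones with very long zigzag collars. A small set of objects cannot occupy every level of such a collar. So the collar can be cut, which leaves only an elementary expansion. A counting argument shows that the set stays small while we cut through all the cells (Lemma~\ref{cut}). A diagonal argument then handles countably many objects.

For uncountably many objects we adapt the strategy used for Baer modules in \cite{EF} and \cite{EFS}. Our restricted products play the role of the direct sums in \cite{EF}. Closed subcategories come from Kaplansky's argument \cite{Ka}. The step at singular cardinals follows Shelah's singular compactness argument \cite{Sh}, in the form given by Hodges \cite{Ho}.

The words ``dismantlable'' and ``doubly irreducible'' are borrowed from lattice theory (\cite{BFR}, \cite{KR}). Epimorphisms of ordinary categories were studied by Isbell \cite{Is}. Epimorphisms of spaces are the acyclic maps (see \cite{Ra}), and we use this fact. For $\infty$-groupoids, each $G_\pm(p)$ is the whole fundamental group, so that condition (2) of Theorem~\ref{epi} follows from condition (1).

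\subsection{Questions/problems}
We do not treat the $(\infty,n)$-categorical questions of \cite{AF}. We also leave the following open.

\begin{q}
Is every dismantlable functor with idempotent complete domain an expansion? Theorem~\ref{finite} gives this when finitely many objects are added.
\end{q}

\begin{q}
For which $\cD$ does condition (1) of Theorem~\ref{epi}, for all $g$, imply condition (2)?
\end{q}

\subsection{Conventions}
We work in the $\infty$-category $\Cat$ of small $\infty$-categories \cite{HTT}. Full subcategories are closed under equivalence, and objects are counted up to equivalence. We write $\sB\cC$ for the classifying space of $\cC$, and $\cC^\lr$ for the join $[0]\star\cC\star[0]$, with cone points $\bot$ and $\top$.

We use these facts from \cite[\S1.2, \S2.2]{AF}. Exponentiable fibrations are closed under composition and base change. They include left and right fibrations. Base change along one is a left adjoint.

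We also use the small object argument (\cite[Proposition 1.4.7]{DAGX}). For a set $S$ of morphisms in a presentable $\infty$-category, every morphism factors as a transfinite composite of cobase changes of members of $S$, followed by a morphism with the right lifting property with respect to $S$. By the retract argument, conditions (2) and (3) of Theorem~\ref{main} are therefore equivalent. They plainly imply (1).

\begin{terminology}
A functor $\cA\to\cB$ is \emph{projective} if it satisfies condition (1) of Theorem~\ref{main}. By base change, this means that for every exponentiable fibration $\cE\to\cB$, every lift $\cA\to\cE$ extends to a section. Retracts of projective functors are projective.
\end{terminology}

\section{Free factorizations}\label{s.free}
We construct exponentiable fibrations by attaching cells, and we present each projective functor as a retract of such a cell complex.

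\subsection{Factoring a family of morphisms}
Let $W\to\Ar(\cE)$ be a functor, written $w\mapsto(a_w\to b_w)$. Define
\[
\cE[W]:=\cE\underset{W\times\{0<2\}}\amalg W\times[2].
\]
Its objects are those of $\cE$ and the objects $(w,1)$, which we abbreviate to $w$. For $W=\{m\}$ this is an elementary expansion, written $\cE[m]$.

General pushouts along fully faithful functors are computed in \cite{HRS}. The case we need has a short proof.

\begin{lemma}\label{homs}
The functor $\cE\to\cE[W]$ is fully faithful. For $x\in\cE$ and $w,w'\in W$, composition gives equivalences
\begin{gather*}
\cE(x,a_w)\simeq\cE[W](x,w),\qquad\cE(b_w,x)\simeq\cE[W](w,x),\\
W(w',w)\amalg\cE(b_{w'},a_w)\simeq\cE[W](w',w).
\end{gather*}
\end{lemma}

\begin{proof}
A presheaf on $\cE[W]$ consists of a presheaf $F$ on $\cE$, a presheaf $G$ on $W$, and a factorization $b^*F\to G\to a^*F$ of the canonical map. Write $h$ for Yoneda functors.

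The pair $(h_x,b^*h_x)$ corepresents evaluation at $x$, because it carries the initial factorization. Now consider the pair
\[
(h_{a_w},\ b^*h_{a_w}\amalg h_w),
\]
where $h_w\to a^*h_{a_w}$ is the tautological map. A morphism from it to $(F,G)$ is a point of $F(a_w)$ together with a lift to $G(w)$. So this pair corepresents evaluation at $w$.

These two pairs are therefore the presheaves represented by $x$ and by $w$. Evaluating them gives the result.
\end{proof}

\begin{observation}\label{sub}
Lemma~\ref{homs} has the following consequences.
\begin{enumerate}
\item Let $W'\subset W$ and $\cE'\subset\cE$ be full, with $a_w,b_w\in\cE'$ for all $w\in W'$. Then $\cE'[W']\to\cE[W]$ is fully faithful.
\item The inclusion $\cE\subset\cE[W]$ has a left adjoint $w\mapsto b_w$ and a right adjoint $w\mapsto a_w$.
\item An object $x\in\cB$ is doubly irreducible if and only if the inclusion of the full subcategory on the other objects is an elementary expansion.
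\end{enumerate}
\end{observation}

\subsection{Collars}

\begin{construction}
Let $N\geq1$ be odd, and let $Z_N$ be the zigzag poset
\[
0\leftarrow1\rightarrow2\leftarrow3\rightarrow\cdots\leftarrow N.
\]
For a finite poset $K$, possibly empty, let $D_N(K)$ be the poset obtained from $K\times Z_N$ by adjoining a maximal element $\ast$ that lies above exactly the elements of $K\times\{N\}$. We call $K\times\{j\}$ \emph{level $j$}, and we identify $K$ with level $0$. The classifying space of $D_N(K)$ is a cone on that of $K$, so it is contractible.

A \emph{collar of length $N$ over $\cB$} is a morphism $K^\lr\to D_N(K)^\lr$ in $\Cat_{/\cB}$ whose structure functor has the form
\[
D_N(K)^\lr\longrightarrow\ast^\lr=[2]\xrightarrow{\ \sigma\ }\cB.
\]
A \emph{collar complex over $\cB$} is a transfinite composite, in $\Cat_{/\cB}$, of cobase changes of collars.
\end{construction}

For $K=\emptyset$ the collar is $\delta$, whatever its length. Thus expansions over $\cB$ are collar complexes.

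Let $W=D_N(K)\smallsetminus K$. Set $a_w=\bot$ for all $w\in W$. Set $b_w=k$ if $w=(k,1)$, and $b_w=\top$ otherwise. This defines a functor $W\to\Ar(K^\lr)$, and Lemma~\ref{homs} gives $K^\lr[W]\simeq D_N(K)^\lr$. So each step in a collar complex has the form $\cE\to\cE[W]$.

We call $W$ a \emph{cell}. Its \emph{parents} are the finitely many objects in the image of $K^\lr$. In particular, collar complexes are fully faithful, and a collar complex on an ordinary category is an ordinary category.

\begin{lemma}\label{resolve}
For each odd $N$, each functor $\cA\to\cB$ factors as $\cA\to\cE\xrightarrow{\pi}\cB$, where $\cA\to\cE$ is a collar complex over $\cB$ with cells of length $N$, and $\pi$ is an exponentiable fibration.
\end{lemma}

\begin{proof}
Apply the small object argument in $\Cat_{/\cB}$ to the collars of length $N$.

Fix $\sigma$ and $f$. For a poset $D$, Lemma~\ref{homs} identifies $D^\lr$ with $\{0<2\}[D]$, formed from the constant family. Hence functors $D\to\Fact_\pi(\sigma,f)$ are the same as lifts of $D^\lr\to[2]\to\cB$ that extend $f$. It follows that each functor from a finite poset $K$ to $\Fact_\pi(\sigma,f)$ extends over $D_N(K)$.

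Thus $\Fact_\pi(\sigma,f)$ is nonempty, and each such functor is null on classifying spaces. By simplicial approximation, each map from a sphere to $\sB\Fact_\pi(\sigma,f)$ is represented by a functor from an iterated barycentric subdivision of $\partial\Delta^n$, which is a finite poset. So this space is contractible.
\end{proof}

\subsection{Presentations}
A \emph{subcomplex} of a collar complex $\cA\to\cE$ is a full subcategory, spanned by $\cA$ and a set of cells, that contains the parents of each of its cells. Unions and intersections of subcomplexes are subcomplexes. By induction on the order of attachment, the smallest subcomplex containing a given object has finitely many cells. We call it the \emph{support} of the object.

\begin{observation}\label{subcomplex}
By Observation~\ref{sub}(1), a subcomplex $\cE'$ is obtained from $\cA$ by attaching its own cells. Since pushouts commute with one another, $\cE$ is obtained from $\cE'$ by attaching the remaining cells.

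By Observation~\ref{sub}(2), the inclusion $\cE'\subset\cE$ has a left adjoint: replace $w$ by $b_w$ until an object of $\cE'$ is reached. This adjoint carries each object into its own support. There is likewise a right adjoint.
\end{observation}

\begin{definition}
A \emph{presentation} of $\cA\to\cB$ is a collar complex $\cA\to\cE$ over $\cB$ together with a section $s$, under $\cA$, of the projection $\pi\colon\cE\to\cB$.
\end{definition}

By Lemma~\ref{resolve}, a projective functor has a presentation. It is therefore a retract of a fully faithful functor, and we regard it as the inclusion of a full subcategory.

The \emph{size} of an intermediate full subcategory $\cA\subset\cB'\subset\cB$ is the number of its objects outside $\cA$. Given a presentation and $x\in\cB$, let $Q(x)$ be the finite set of objects $\pi(e)$, for $e$ in a cell of the support of $s(x)$. We say that $\cB'$ is \emph{closed} if $Q(x)\subset\cB'$ for all $x\in\cB'$.

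Unions of closed subcategories are closed. For $\kappa$ uncountable, each intermediate subcategory of size $<\kappa$ lies in a closed one of size $<\kappa$.

\begin{lemma}\label{closed}
Fix a presentation of $\cA\subset\cB$, and let $\cB'$ be closed.
\begin{enumerate}
\item There is a retraction $\rho\colon\cB\to\cB'$ with $\rho(x)\in\cA\cup Q(x)$ for all $x$.
\item If $\cA\to\cE$ is an expansion, then $\cB'\subset\cB$ is dismantlable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE'$ be the smallest subcomplex containing $s(\cB')$. Then $\pi(\cE')\subset\cB'$. For (1), take $\rho=\pi cs$, where $c\colon\cE\to\cE'$ is the left adjoint of Observation~\ref{subcomplex}. For (2), the functors $s$ and $\pi$ exhibit $\cB'\subset\cB$ as a retract of the expansion $\cE'\subset\cE$.
\end{proof}

\section{Cutting collars}\label{s.cut}
We show that a small set of objects cannot distinguish long collars from elementary expansions. This proves Theorem~\ref{main} for functors of countable size.

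\subsection{The cutting lemma}
The support of even one object can contain arbitrarily many cells, and it can meet every level of a collar. So we count, instead of supports, the places at which later cells are attached to earlier ones. The point of the proof is that this count need never increase.

\begin{lemma}\label{cut}
Let $\cX\to\cE$ be a collar complex over $\cB$ whose cells all have length greater than $2\ell$. Let $\cT\subset\cE$ be the full subcategory spanned by $\cX$ and objects $e_1,\dots,e_\ell$. Then there are a finite expansion $\cX\to\cG$ over $\cB$ and a functor $\cT\to\cG$ under $\cX$ and over $\cB$.

Consequently, if $\cP\to\cB$ lifts factorizations, then every functor $\cX\to\cP$ over $\cB$ extends to $\cT$.
\end{lemma}

\begin{proof}
We work throughout under $\cX$ and over $\cB$. A \emph{model on $\cY$} is a finite expansion
\[
\cY=\cG_0\subset\cG_1\subset\dots\subset\cG_r=\cG,\qquad\cG_j=\cG_{j-1}[n_j],
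\]
together with a functor $t\colon\cT\to\cG$. Write $a_j\to b_j$ for the morphism that $n_j$ factors. The \emph{ports} of the model are those terms of the list
\[
a_1,b_1,\ \dots,\ a_r,b_r,\quad te_1,te_1,\ \dots,\ te_\ell,te_\ell
\]
that belong to $\cY$. They are counted with multiplicity.

Call $\cY$ \emph{admissible} if there is a model on it with at most $2\ell$ ports. Taking $r=0$ shows that $\cE$ is admissible. We must show that $\cX$ is. We have three ways to change a model.

\smallskip\noindent
{\bf Restriction.} Suppose that a full subcategory $\cY'\subset\cY$ contains the image of $\cX$ and all ports. By Observation~\ref{sub}(1), the full subcategory of $\cG$ on $\cY'$ and the $n_j$ is a model on $\cY'$ with the same ports.

\smallskip\noindent
{\bf Cobase change.} Given a functor $\cY\to\cY'$, the pushout $\cY'\amalg_\cY\cG$ is a model on $\cY'$ with the same number of ports.

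\smallskip\noindent
{\bf Descent.} We claim that if an elementary expansion $\cY[m]$ is admissible, then so is $\cY$. Let $m$ factor $a\to b$. Choose a model on $\cY[m]$ with at most $2\ell$ ports, and let $\mu$ be the multiplicity of $m$ among them.
\begin{itemize}
\item If $\mu=0$, use restriction.
\item If $\mu\geq2$, regard $m$ as the first new object of a model on $\cY$. This removes $\mu$ ports and adds the two ports $a$ and $b$.
\item If $\mu=1$, then $m$ is none of the $te_k$. Passing to opposites if necessary, we have $m=b_j$ for one $j$, and $m$ is no other term of the list. Let $\cG'_k\subset\cG_k$ be the full subcategory that omits $m$. We show that these form a model on $\cY$, in which the port $m$ is replaced by $b$.

For $k\neq j$ we have $\cG'_k\simeq\cG'_{k-1}[n_k]$ by Observation~\ref{sub}(1). Next, the map
\[
\cG(b,z)\longrightarrow\cG(m,z)
\]
is an equivalence for all $z\in\cG'_{j-1}$. For $z\in\cY$ this is Lemma~\ref{homs}. For $z=n_k$ that lemma identifies it with the same map for $z=a_k\in\cG'_{k-1}$, and we use induction. Hence
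\begin{gather*}
\cG(z,n_j)\simeq\cG(z,a_j),\qquad\cG(n_j,z)\simeq\cG(b,z),\\
\cG(n_j,n_j)\simeq\{\id\}\amalg\cG(b,a_j)
\end{gather*}
for $z\in\cG'_{j-1}$. So $\cG'_j$ is obtained from $\cG'_{j-1}$ by freely factoring the composite $a_j\to m\to b$.
\end{itemize}

Now let $(\cE_\beta)$ be the stages of the collar complex, with $\cE_0=\cX$. Let $\beta$ be least such that $\cE_\beta$ is admissible. There are finitely many ports, so restriction shows that $\beta$ is not a limit ordinal.

Suppose that $\beta=\gamma+1$, and that $\cE_\beta$ is obtained from $\cE_\gamma$ by attaching $K^\lr\to D_N(K)^\lr$. Since $N>2\ell$, some level $j\in\{1,\dots,N\}$ contains no port. Let $D'\subset D_N(K)$ be the complement of that level. By restriction and Observation~\ref{sub}(1), the pushout $\cE_\gamma\amalg_{K^\lr}(D')^\lr$ is admissible.

The poset $D'$ is a coproduct of two posets. One consists of the levels before $j$. The other consists of the levels after $j$ and the element $\ast$. Project the first to $K$, and collapse the second to a point $m$. This is a functor $D'\to K\amalg\{m\}$ under $K$. It induces a functor
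\[
\cE_\gamma\underset{K^\lr}\amalg(D')^\lr\longrightarrow\cE_\gamma\underset{K^\lr}\amalg(K\amalg\{m\})^\lr\simeq\cE_\gamma[m].
\]
This functor is over $\cB$, because the collar maps to $\cB$ through $[2]$. By cobase change $\cE_\gamma[m]$ is admissible, and by descent so is $\cE_\gamma$. This contradicts the choice of $\beta$. Hence $\beta=0$.
\end{proof}

\subsection{The countable case}

\begin{prop}\label{countable}
A projective functor $\cA\subset\cB$ of at most countable size is dismantlable.
\end{prop}

\begin{proof}
Write $\cB$ as a union of full subcategories $\cA=\cB_0\subset\cB_1\subset\cdots$, with $\cB_n$ of size at most $n$. Let $\cP\to\cB$ lift factorizations, and fix a lift $\cA\to\cP$. We must extend it to a section.

Call a partial section $\cB_k\to\cP$ under $\cA$ \emph{good} if it extends over each $\cB_n$ with $n\geq k$. It suffices to show that the given lift on $\cB_0$ is good, and that a good partial section on $\cB_k$ extends to a good one on $\cB_{k+1}$.

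For the first claim, fix $n$. Apply Lemma~\ref{resolve} with $N=2n+1$, and choose a section $s\colon\cB\to\cE$ under $\cA$. By Lemma~\ref{cut}, the lift $\cA\to\cP$ extends to a full subcategory of $\cE$ containing $s(\cB_n)$. Compose this extension with $s$.

For the second claim, let $\varphi$ be good on $\cB_k$. For each $n>k$ choose an extension $\varphi_n$ of $\varphi$ to $\cB_n$. Suppose that none of the restrictions $\varphi_n|_{\cB_{k+1}}$ is good. Then there is an increasing function $\nu$, with $\nu(n)\geq n$, such that $\varphi_n|_{\cB_{k+1}}$ does not extend to $\cB_{\nu(n)}$.

Use Lemma~\ref{resolve} repeatedly to construct collar complexes
\[
\cA\to\cE_{k+1}\to\cE_{k+2}\to\cdots
\]
with compatible exponentiable fibrations $\cE_n\to\cB_n$, such that the cells of $\cE_n\to\cE_{n+1}$ have length $2\nu(n)+1$. Let $\pi\colon\cE\to\cB$ be the colimit. Each $\Fact_\pi(\sigma,f)$ is a filtered colimit of $\infty$-categories with contractible classifying space, so $\pi$ is exponentiable.

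Choose a section $s$ of $\pi$ under $\cA$, and choose $n>k$ with $s(\cB_{k+1})\subset\cE_n$. All cells of $\cE_n\to\cE$ have length greater than $2\nu(n)$. By Lemma~\ref{cut}, the functor $\varphi_n\pi\colon\cE_n\to\cP$ extends to a full subcategory of $\cE$ containing $s(\cB_{\nu(n)})$. Composing with $s$ gives a partial section on $\cB_{\nu(n)}$ whose restriction to $\cB_{k+1}$ is $\varphi_n\pi s\simeq\varphi_n$. This contradicts the choice of $\nu(n)$.
\end{proof}

\section{Functors of arbitrary size}\label{s.card}
We complete the proof that projective functors are dismantlable, by induction on size. In this section $\cA\subset\cB$ is projective and has a fixed presentation. A chain of subcategories is \emph{continuous} if it takes unions at limit ordinals.

\subsection{Restricted products}
An infinite product of exponentiable fibrations need not be exponentiable. The next proof uses a restricted product instead.

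\begin{lemma}\label{club}
Let $\kappa$ be an uncountable regular cardinal. Let $(\cB_\alpha)_{\alpha<\kappa}$ be a continuous increasing chain of closed subcategories of size $<\kappa$. Then $\cB_\alpha\subset\cB_{\alpha+1}$ is projective for all $\alpha$ in a closed unbounded subset of $\kappa$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $\alpha$ for which this inclusion is not projective. For $\alpha\in S$, choose an exponentiable fibration $\cX^\alpha\to\cB_{\alpha+1}$ with a partial section $\tau_\alpha\colon\cB_\alpha\to\cX^\alpha$ that does not extend to a section. After factoring $\tau_\alpha$ by Lemma~\ref{resolve}, we may assume that $\tau_\alpha$ is fully faithful.

Let $\rho_\alpha\colon\cB\to\cB_{\alpha+1}$ be the retraction of Lemma~\ref{closed}. Let $\cY^\alpha\to\cB$ be the base change of $\cX^\alpha$ along $\rho_\alpha$. Then $\tau_\alpha$ determines a full subcategory $\cU^\alpha\subset\cY^\alpha$ that projects by an equivalence onto $\rho_\alpha^{-1}(\cB_\alpha)\subset\cB$.

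An object $x$ lies in $\rho_\alpha^{-1}(\cB_\alpha)$ unless $Q(x)$ meets $\cB_{\alpha+1}\smallsetminus\cB_\alpha$. So it lies there for all but finitely many $\alpha$.

Form the product of the $\cY^\alpha$ over $\cB$. Let $\cY$ be its full subcategory on those $(y_\alpha)_{\alpha\in S}$ with $y_\alpha\in\cU^\alpha$ for all but finitely many $\alpha$. We claim that $\cY\to\cB$ is exponentiable.

Fix $\sigma\colon[2]\to\cB$ and a lift $f=(f_\alpha)$ of its long edge to $\cY$. There is a finite set $J_0\subset S$ such that, for $\alpha\notin J_0$, the simplex $\sigma$ lies in $\rho_\alpha^{-1}(\cB_\alpha)$ and $f_\alpha$ lies in $\cU^\alpha$. For such $\alpha$, the factorizations of $f_\alpha$ over $\sigma$ with middle object in $\cU^\alpha$ form a terminal $\infty$-category. Therefore
\[
\Fact_{\cY}(\sigma,f)\ \simeq\ \underset{J_0\subset J\subset S,\ J\text{ finite}}{\mathsf{colim}}\ \prod_{\alpha\in J}\Fact_{\cY^\alpha}(\sigma,f_\alpha).
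\]
This has contractible classifying space, which proves the claim.

The $\tau_\alpha$ define a lift $\cA\to\cY$. Extend it to a section $(s_\alpha)$ of $\cY\to\cB$. For each $x\in\cB$, the set $J(x)$ of $\alpha$ with $s_\alpha(x)\notin\cU^\alpha$ is finite, and it is empty for $x\in\cA$. By regularity and continuity, there is a closed unbounded set of $\alpha<\kappa$ such that $J(x)\subset\alpha$ for all $x\in\cB_\alpha$.

Suppose that such an $\alpha$ belongs to $S$. Then $s_\alpha|_{\cB_{\alpha+1}}$ is a section of $\cX^\alpha$ that carries $\cB_\alpha$ into the image of $\tau_\alpha$. Since $\tau_\alpha$ is fully faithful, this section extends $\tau_\alpha$. This is a contradiction.
\end{proof}

\begin{definition}
A closed subcategory $\cB'$ of size $<\kappa$ is \emph{$\kappa$-pure} if $\cB'\subset\cB''$ is projective for every closed $\cB''\supset\cB'$ of size $<\kappa$.
\end{definition}

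\begin{cor}\label{pure}
Let $\kappa$ be an uncountable regular cardinal, and let $(x_\alpha)_{\alpha<\kappa}$ be objects of $\cB$. There is a continuous increasing $\kappa$-indexed chain of $\kappa$-pure subcategories whose union contains every $x_\alpha$. In particular, any fewer than $\kappa$ objects lie in a $\kappa$-pure subcategory.
\end{cor}

\begin{proof}
Construct a continuous chain with $\cB_0=\cA$ as follows. Take $\cB_{\alpha+1}$ to be closed of size $<\kappa$, containing $\cB_\alpha$ and $x_\alpha$. If $\cB_\alpha$ is not $\kappa$-pure, require also that $\cB_{\alpha+1}$ contain a closed $\cB''$ witnessing this.

By Lemma~\ref{closed}(1), the inclusion $\cB_\alpha\subset\cB''$ is a retract of $\cB_\alpha\subset\cB_{\alpha+1}$. So $\cB_\alpha$ is $\kappa$-pure whenever the latter is projective. Now restrict the chain to the closed unbounded set of Lemma~\ref{club}.
\end{proof}

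\subsection{The induction}

\begin{proof}[Proof that (1) implies (3) in Theorem~\ref{main}]
Let $\lambda$ be the size of $\cB$. Assume that all projective functors of smaller size, with any domain, are dismantlable. By Proposition~\ref{countable} we may assume that $\lambda$ is uncountable. Note that $\cA\subset\cB'$ is projective for each closed $\cB'$, by Lemma~\ref{closed}(1).

\smallskip\noindent
{\bf Case that $\lambda$ is regular.}
Corollary~\ref{pure} writes $\cB$ as the union of a continuous chain of $\lambda$-pure subcategories. The inclusion of $\cA$ into the first of these, and the inclusion of each into the next, are projective of size $<\lambda$. So they are dismantlable, and so is their transfinite composite.

\smallskip\noindent
{\bf Case that $\lambda$ is singular.}
Let $\mu$ be the cofinality of $\lambda$. Choose a continuous strictly increasing sequence of cardinals $(\lambda_j)_{j<\mu}$ with supremum $\lambda$ and with $\lambda_0\geq\mu$. Enumerate the objects outside $\cA$ in order type $\lambda$.

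By induction on $n<\omega$, we choose the following for every $j<\mu$:
\begin{itemize}
\item a $\lambda_j^+$-pure subcategory $\cB_j^n$ of size $\lambda_j$;
\item an enumeration of its objects outside $\cA$ in order type $\lambda_j$;
\item a presentation of $\cA\subset\cB^n_j$ by an \emph{expansion} $\cA\to\cP^n_j$, which extends the presentation chosen at stage $n-1$.
\end{itemize}
Because the presentations extend one another, their functions $Q$ agree. Write $Q_j$ for the common function. We impose three conditions.
\begin{enumerate}
\item[(a)] $\cB^0_j$ contains the first $\lambda_j$ objects in the enumeration of $\cB$.
\item[(b)] For every $k<\mu$, the subcategory $\cB^{n+1}_j$ contains all objects of index $<\lambda_j$ in the enumeration of $\cB^n_k$. In particular it contains $\cB^n_k$ for $k\leq j$.
\item[(c)] $\cB^{n+1}_j$ contains $Q_{j+1}(x)$ for all $x\in\cB^n_j\cap\cB^n_{j+1}$.
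\end{enumerate}
Each condition involves at most $\lambda_j$ objects, so Corollary~\ref{pure} supplies the subcategories.

For the presentations, note that $\cB^n_j\subset\cB^{n+1}_j$ is projective by purity. It is therefore dismantlable by the inductive hypothesis. Factor $\cP^n_j\to\cB^{n+1}_j$ as an expansion $\cP^n_j\to\cP^{n+1}_j$ followed by a functor that lifts factorizations. The section on $\cB^n_j$ then extends to $\cB^{n+1}_j$. The same argument, starting from $\cA$, gives $\cP^0_j$.

Put $\cC_j=\bigcup_n\cB^n_j$. By (a) and (b), the $\cC_j$ form an increasing chain with union $\cB$. This chain is continuous. Indeed, for $j$ a limit ordinal, an object of $\cB^n_j$ outside $\cA$ has index $<\lambda_k$ for some $k<j$, and so it lies in $\cB^{n+1}_k$.

The colimit over $n$ of the $\cP^n_j$ is a presentation of $\cA\subset\cC_j$ by an expansion, with function $Q_j$. So $\cA\subset\cC_0$ is dismantlable. By (c), the subcategory $\cC_j$ is closed for this presentation of $\cC_{j+1}$. So $\cC_j\subset\cC_{j+1}$ is dismantlable by Lemma~\ref{closed}(2). Thus $\cA\subset\cB$ is a transfinite composite of dismantlable functors.
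\end{proof}

\section{Variations and examples}
We fill in the remaining rows of the table, and then we prove Theorem~\ref{finite}.

\subsection{Other notions of fibration}\label{s.other}
By \cite[\S3.1]{AF} and Quillen's Theorem A, an exponentiable fibration is \emph{left-final} if and only if the following holds. For each morphism $x\to y$ of the base and each object $e$ over $x$, the $\infty$-category of lifts of $x\to y$ with source $e$ has contractible classifying space. \emph{Right-initial} fibrations are dual.

\begin{proof}[Proof of the last assertion of Theorem~\ref{main}]
In each row, the generators have the stated lifting property. We prove the converse.

Let $i\colon\cA\to\cB$ have the left lifting property with respect to left-final fibrations. We claim that $i^\triangleright$ is projective. Let $\pi\colon\cE\to\cB^\triangleright$ be exponentiable, with a lift of $\cA^\triangleright$, and let $e$ be the value of this lift on the cone point $\top$.

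The functor $\cE_{/e}\times_{\cB^\triangleright}\cB\to\cB$ is exponentiable, because $\cE_{/e}\to\cE$ is a right fibration. The lifts of $x\to y$ with source $f\colon e'\to e$ form the $\infty$-category $\Fact_\pi(x\to y\to\top,f)$. So this functor is left-final. A section of it under $\cA$ is a section of $\pi$ under $\cA^\triangleright$. This proves the claim, so $i^\triangleright$ is dismantlable.

Now let $\cP\to\cB$ have the right lifting property with respect to $\delta$ and $\{0\}\to[1]$. Then $\cP^\triangleright\to\cB^\triangleright$ lifts factorizations. Hence each lift $\cA\to\cP$ extends to a section. The retract argument finishes this row. The right-initial row follows by passing to opposites.

For the last row, the same argument with $(\cE^{e_0/})_{/(e_0\to e_1)}$, where $e_0\to e_1$ is the given lift of $\bot\to\top$, shows that $i^\lr$ is dismantlable. Let $\cP\to\cB$ have the right lifting property with respect to all three generators, and let $\cA\to\cP$ be a lift.

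The essential image of $\cP$ is a union of connected components of $\cB$ that contains the image of $\cA$. Its inclusion is a left-final and right-initial fibration, so it is all of $\cB$. Hence $\cP^\lr\to\cB^\lr$ lifts factorizations, and we conclude as before.
\end{proof}

A functor between ordinary categories is a \emph{Conduch\'e functor}, in the equivalence-invariant sense, if each $\Fact_\pi(\sigma,f)$ is nonempty and connected.

\begin{cor}\label{ordinary}
A functor between ordinary categories has the left lifting property, up to isomorphism, with respect to all Conduch\'e functors if and only if it is dismantlable.
\end{cor}

\begin{proof}
Conduch\'e functors lift factorizations. Conversely, let $\cA\to\cB$ have this lifting property, and let $\cE\to\cB$ be an exponentiable fibration under $\cA$. Factor $\cA\to\cE'\to\cE$ by Lemma~\ref{resolve}. Then $\cE'$ is an ordinary category, and $\cE'\to\cB$ is a Conduch\'e functor. So it has a section under $\cA$, and therefore so does $\cE\to\cB$. Now apply Theorem~\ref{main}.
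\end{proof}

\subsection{Finitely many objects}\label{s.finite}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Observation~\ref{sub}(3), we must show that a projective functor $\cA\subset\cB$ as in the statement is a finite expansion. Suppose that $\cB\neq\cA$. It is enough to find a doubly irreducible $x\notin\cA$. Indeed, the complement of $x$ is then a retract of $\cB$ by Observation~\ref{sub}(2), and we can use induction on size.

By Theorem~\ref{main} and finiteness of supports, there are a finite expansion $\cA\to\cG$ and a retraction diagram $\cB\xrightarrow{s}\cG\xrightarrow{\pi}\cB$ under $\cA$. Choose these with as few cells as possible. Write $\cG=\cG'[m]$, where $m$ factors $a\to b$.

By minimality, $m\simeq s(x)$ for some $x$. This $x$ is unique and is not in $\cA$. Moreover, $x\to\pi b$ is not an equivalence. Otherwise, with $c\colon\cG\to\cG'$ the left adjoint to the inclusion, the unit would give $\id\simeq\pi cs$, and $\cB$ would be a retract of $\cG'$.

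We record two facts, each proved by induction on cells using Lemma~\ref{homs}.
\begin{itemize}
\item In each mapping space of $\cG$, all but finitely many components consist of morphisms that factor through $\cA$.
\item $\cG$ is idempotent complete. For a nonidentity endomorphism of $m$ factors through $a$, so a proper retract of the presheaf represented by $m$ is a retract of the one represented by $a$.
\end{itemize}
It follows that the retract $\cB$ is idempotent complete.

Let $I\subset\cB(x,-)$ be the preimage of the subfunctor $\cG(b,s-)\subset\cG(m,s-)$. By Lemma~\ref{homs}, we have $I(z)=\cB(x,z)$ for $z\not\simeq x$, while $I(x)$ omits exactly the component of the identity. That component is contractible, being a retract of the corresponding component of $\cG(m,m)$.

The inclusion of $I$ factors as
\[
I\longrightarrow\cG(b,s-)\longrightarrow\cB(\pi b,-)\longrightarrow\cB(x,-).
\]
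The last map lands in $I$, since $x\to\pi b$ is not an equivalence. So $I$ is a retract of a corepresentable functor. Hence there is a morphism $e\colon x\to b'$ that induces $\cB(b',-)\simeq I$.

Suppose that $b'=x$. Then precomposition with $e$ is injective on $\pi_0\cB(x,x)$ and misses the identity. So the powers of $e$ are distinct, and one of them factors as $e^n=vu$ with $u\colon x\to y$ and $y\in\cA$. Precomposition with $e$ is an equivalence on $\cB(x,y)$, so $u=u'e^n$ for some $u'$. Injectivity gives $vu'=\id$. Then $x$ is a retract of $y$, so $x\in\cA$. This is a contradiction.

Thus $b'\not\simeq x$. Dually we obtain $a'\to x$. Then
\[
\cB(x,x)\simeq\{\id\}\amalg\cB(b',x)\simeq\{\id\}\amalg\cB(b',a'),
\]
and $x$ is doubly irreducible.
\end{proof}

\begin{example}
In a finite poset, an element is doubly irreducible if and only if it has exactly one lower cover and exactly one upper cover. Let $L$ be a finite poset with least and greatest elements $\bot\neq\top$. By Theorem~\ref{finite}, the inclusion $\{\bot<\top\}\subset L$ is projective if and only if $L$ is a dismantlable lattice. Planar lattices are dismantlable (\cite{BFR}), and a finite lattice is dismantlable if and only if it contains no crown (\cite{KR}). The cube $[1]^n$ has no doubly irreducible element for $n\geq3$.
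\end{example}

\begin{example}
Let $L$ be a linear order with endpoints $\bot\neq\top$. Then $\{\bot<\top\}\subset L$ is projective if and only if $L$ is countable. So the rational unit interval has the lifting property, and the real one does not.

If $L$ is countable, adjoin its elements one at a time. Conversely, fix a presentation. Choose a countable closed $L'\subset L$ such that elements consecutive in $L'$ are consecutive in $L$. For $x\in L$, apply the two adjoints of Observation~\ref{subcomplex} to $s(x)$, and then apply $\pi$. This gives a least element of $L'$ above $x$ and a greatest element of $L'$ below $x$. These are equal or consecutive in $L'$, so $x\in L'$.
\end{example}

\section{Epimorphisms}\label{s.epi}
We prove Theorem~\ref{epi}. This section is independent of the preceding ones.

We use two facts about a map of spaces $M\to D$. It is an epimorphism if and only if its fibers are acyclic (\cite{Ra}). In that case, a map $M\to N$ factors through $D$ if and only if it is trivial on the fundamental groups of those fibers (\cite{HH}).

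Fix $f\colon\cC\to\cD$. Let $M\colon\cD^\op\times\cD\to\mathsf{Spaces}$ be the left Kan extension of $\cC(-,-)$, which is the coend
\[
M(x,y)=\cD(x,f-)\underset{\cC}\otimes\cD(f-,y).
\]
The fiber of the composition map $M(x,y)\to\cD(x,y)$ over $g$ is $\Phi(g)$.

\subsection{Sufficiency}
Assume conditions (1) and (2). Let $F,G\colon\cD\to\cZ$ be functors, and put $N=\cZ(F-,G-)$. We must show that restriction identifies the space of equivalences $F\simeq G$ with the space of equivalences $Ff\simeq Gf$.

Restriction of natural transformations is the map
\[
\Map(\cD(-,-),N)\longrightarrow\Map(M,N).
\]
By (1), the map $M\to\cD(-,-)$ is a pointwise epimorphism, so restriction is a monomorphism. Each $\Phi(\id_x)$ is nonempty, so every object of $\cD$ is a retract of some $fc$. Hence a transformation is invertible if its restriction is. It remains to extend a given equivalence $\alpha\colon Ff\simeq Gf$.

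Regard $\alpha$ as a map $M\to N$. Let $p=(x\xrightarrow{u}fc\xrightarrow{v}y)$ factor $g$, and consider
\[
\Phi(u)\times\Phi(v)\longrightarrow N(x,fc)\times N(fc,y)\xrightarrow{\ (r,r')\,\mapsto\,r'\alpha_c^{-1}r\ }N(x,y).
\]
Its restrictions to the two axes are the composites of $\Phi(g)\to N(x,y)$ with $\Phi(u)\to\Phi(g)$ and with $\Phi(v)\to\Phi(g)$. So the images of $G_-(p)$ and $G_+(p)$ in $\pi_1N(x,y)$ commute. By (2), the map $\Phi(g)\to N(x,y)$ is trivial on fundamental groups. Hence each $M(x,y)\to N(x,y)$ factors through $\cD(x,y)$.

The map $N\to N\amalg_M\cD(-,-)$ is therefore pointwise an epimorphism with a retraction. So it is an equivalence, and $\alpha$ extends.\qed

\subsection{Necessity}
Assume that $f$ is an epimorphism.

\smallskip\noindent
{\bf Step 1: acyclicity.}
Left adjoints preserve epimorphisms. The functor $(\cD^{x/})_{/g}\to\cD$ is exponentiable, being a composite of a right and a left fibration. Base change along it, followed by $\sB$, shows that $\Phi(g)\to\ast$ is an epimorphism of spaces. This is (1).

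\smallskip\noindent
{\bf Step 2: reductions.}
Let $\Gamma_g$ be the quotient of $\pi_1\Phi(g)$ by the normal subgroup in (2). Composing $g$ with morphisms on either side respects these normal subgroups. Every object of $\cD$ is a retract of some $fc$. So each $\Gamma_g$ is a retract of one for which the source and target of $g$ are in the image of $f$.

The functor from $\cC$ to its full image is still an epimorphism, since this can be tested on idempotent complete targets. We may thus model $f$ by a functor of categories enriched in Kan complexes that is the identity on objects.

Model $M$ by the two-sided bar construction, and write $\Pi$ for fundamental groupoids. Then $\Pi M$ is a strict bimodule over the $2$-category $\Pi\cD$. Its objects are the expressions $v\,\alpha_c\,u$, where $\alpha_c\in M(c,c)$ is the trivial factorization of $\id_c$. Its morphisms are generated by paths in $u$ and in $v$, and by the translates of the edges
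\[
\epsilon_w\colon\alpha_y\,w\longrightarrow w\,\alpha_x,\qquad w\in\cC(x,y).
\]

Let $N$ be the quotient of $\Pi M$ by the images of all the groups $[G_-(p),G_+(p)]$. It is again a bimodule. We will show that $\Pi M\to N$ factors, up to isomorphism, through $\Pi\cD$. Then $\pi_1\Phi(g)$ has trivial image in $N$. By the long exact sequence of $\Phi(g)\to M(x,y)\to\cD(x,y)$, the group $\Gamma_g$ is then a quotient of $\pi_2\cD(x,y)$. Being abelian, and perfect by (1), it is trivial.

\smallskip\noindent
{\bf Step 3: a test $2$-category.}
Define a strict $(2,1)$-category $\cZ$ with the same objects as $\cD$. A $1$-cell $x\to y$ is a triple
\[
\xi=(u_0,\ u_1,\ \lambda\colon\alpha_yu_0\to u_1\alpha_x),
\]
where $u_0,u_1$ are $1$-cells of $\Pi\cD$ and $\lambda$ is a morphism of $N(x,y)$. Its composite with $\xi'=(v_0,v_1,\lambda')$ is
\[
\bigl(v_0u_0,\ v_1u_1,\ \alpha_zv_0u_0\xrightarrow{\lambda'u_0}v_1\alpha_yu_0\xrightarrow{v_1\lambda}v_1u_1\alpha_x\bigr).
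\]
Write $[\xi]$ for the object $\alpha_yu_0$, identified with $u_1\alpha_x$ by $\lambda$. A $2$-cell $\xi\Rightarrow\bar\xi$ is a morphism $[\xi]\to[\bar\xi]$ in $N$. Whiskering is given by the bimodule actions, through the identifications $[\xi']u_0\cong[\xi'\xi]\cong v_1[\xi]$. It is associative and unital because those actions are.

It remains to check the interchange law. For $r\colon\alpha_yu_0\to\alpha_y\bar u_0$ and $r'\colon v_1\alpha_y\to\bar v_1\alpha_y$, this reads
\[
(\bar v_1r)\circ(r'u_0)=(r'\bar u_0)\circ(v_1r).
\]
The identity is stable under composition in each of $r$ and $r'$. Each of $r$ and $r'$ is a composite of a path coming from $\Pi\cD$ and a loop with trivial image in $\Pi\cD$. If either comes from $\Pi\cD$, the identity holds by functoriality of the actions. If both are such loops, then $v_1r$ and $r'u_0$ come from $G_-(p)$ and $G_+(p)$ for $p=v_1\alpha_yu_0$. They commute by the definition of $N$.

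\smallskip\noindent
{\bf Step 4: conclusion.}
For $k=0,1$, let $\cZ_k$ have the same $1$-cells as $\cZ$, with $2$-cells the paths $u_k\to\bar u_k$ in $\Pi\cD$. The actions on the $\alpha_c$ define $2$-functors $\cZ_k\to\cZ$.

Each $\Phi(u)$ is connected, so each $u$ occurs in a triple $(u,u,\lambda)$. Hence the projections $\cZ_k\to\Pi\cD$ are equivalences. Inverting them gives pseudofunctors $F_0,F_1\colon\Pi\cD\to\cZ$, with
\[
[F_0u]=\alpha_yu\qquad\text{and}\qquad[F_1u]=u\alpha_x.
\]

The $2$-functor $\Pi\cC\to\cZ$ given by $w\mapsto(w,w,\epsilon_w)$ factors through both $\cZ_0$ and $\cZ_1$. This gives an equivalence $F_0f\simeq F_1f$ whose components at objects are identities. Since $f$ is an epimorphism, it extends to a pseudonatural equivalence $F_0\simeq F_1$. We may take the components of the extension at objects to be identities as well.

Such an equivalence amounts to morphisms $\theta_u\colon\alpha_yu\to u\alpha_x$ in $N$, natural in $u$, such that
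\[
\theta_{vu}=(v\theta_u)\circ(\theta_vu),\qquad\theta_w=\epsilon_w\quad\text{for $w$ in $\cC$}.
\]
By these identities, the morphisms $v\theta_u\colon v\alpha_cu\to vu\,\alpha_x$ are natural with respect to all generators of $\Pi M(x,y)$. So the quotient functor $\Pi M(x,y)\to N(x,y)$ is isomorphic to one that factors through $\Pi\cD(x,y)$. By Step 2, this proves (2).\qed

\end{document}
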